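\documentclass[10pt]{IEEEtran}

\usepackage{amsfonts,amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\nn}{\nonumber}
\newcommand{\CL}{C_{\mathrm{L}}}
\newcommand{\pen}{P_e^{(n)}}
\newcommand{\half}{\frac{1}{2}}
\DeclareMathOperator{\E}{\mathsf{E}}
\DeclareMathOperator{\var}{Var}

\title{A Short Proof of the Linear-Feedback Sum-Capacity
of the Gaussian Multiple Access Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The linear-feedback sum-capacity of the $N$-sender Gaussian multiple access
channel with equal power constraints was determined by Ardestanizadeh,
Wigger, Kim, and Javidi, whose converse solves a nonconvex problem over
covariance matrices by Lagrange duality. This paper gives a proof in which
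no optimization problem arises. The correlation between the channel inputs
and the innovations of the output is bounded once from below and once from
above, and comparing the two bounds yields the capacity formula. For
achievability, Kramer's code with a constant feedback gain is shown to
consist of $N$ interleaved Schalkwijk--Kailath recursions, so that its
power can be computed without a Riccati equation. Finally, one additional
lemma carries the converse over to arbitrary feedback codes, which gives a
short proof of the sum-capacity theorem of Sula, Gastpar, and Kramer.
\end{abstract}

\section{Introduction}
Senders with independent messages can correlate their signals if they all
observe the past outputs of the channel. This is why feedback can increase
the rates of a memoryless multiple access channel, a phenomenon discovered
by Gaarder and Wolf~\cite{GW}. For the Gaussian channel with two senders,
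Ozarow~\cite{Ozarow} found the entire capacity region, using a code
modeled on that of Schalkwijk and Kailath~\cite{SK}. Kramer~\cite{Kramer}
designed a Fourier-modulated code for $N$ senders, and showed that its
sum-rate meets the cutset bound when the powers are equal and large enough.

Ardestanizadeh, Wigger, Kim, and Javidi~\cite{AWKJ} proved that, for every
value of the common power, no \emph{linear-feedback code} has a larger
sum-rate than Kramer's. They combined a reduction to Gaussian inputs with
the dependence balance condition of Hekstra and Willems~\cite{HW} and
Kramer and Gastpar~\cite{KG}. The result is a nonconvex problem over
sequences of covariance matrices. Its solution in~\cite{AWKJ} takes two
Lagrange multipliers, a symmetrization, and three separate concavity
arguments, the last of which concerns an implicitly defined function.
Later, Sula, Gastpar, and Kramer~\cite{SGK} removed the restriction to
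linear-feedback codes. They established the optimality of Gaussian inputs
by the factorization method of Geng and Nair~\cite{GN} (see also Gohari and
Kramer~\cite{GK}), and gave a second treatment of the matrix problem,
based on Lagrange duality, the Cauchy--Schwarz inequality, and the
Karush--Kuhn--Tucker conditions.

In this paper, we prove the theorem of~\cite{AWKJ} without forming the
matrix problem. We follow a single number, the average correlation between
the sum of the inputs and the normalized innovation of the output. If the
output carries $r$ nats per symbol, this number is at least $2\sinh r$. A
sender of power $P$ about whose message the output carries $r_j$ nats per
symbol contributes at most $\sqrt{P(1-e^{-2r_j})}$ to it. Each bound takes
a few lines, and together with $\sum_j r_j\le r$ they give the converse.

The code used for achievability is Kramer's. It has been analyzed through
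eigenvalue recursions~\cite{Kramer}, Riccati equations~\cite{AWKJ}, and,
in a version with Hadamard matrices, posterior matching~\cite{Truong}. We
fix the feedback gain and take the Fourier transform of the signals
themselves, which leaves a scalar linear recursion. Apart from elementary
inequalities, the whole proof uses only the basic properties of entropy
and mutual information, Fano's inequality, and the fact that a Gaussian
distribution maximizes entropy for given second moments~\cite{CT}.

Section~\ref{setup} describes the model and states the theorem.
Sections~\ref{converse} and~\ref{achievable} prove its two directions.
Section~\ref{discussion}, on which those proofs do not depend, extends the
converse to arbitrary feedback codes and to unequal powers.

Logarithms are natural and rates are in nats. We write
$Y^i=(Y_1,\ldots,Y_i)$, and $h$ denotes differential entropy. The index
$j$ always runs over the senders $1,\ldots,N$.

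\section{Problem Setup and the Main Result}\label{setup}
There are $N\ge2$ senders and one receiver, which observes
\begin{equation}\label{channel}
Y_i=\sum_{j=1}^N X_{ji}+Z_i,\qquad i=1,\ldots,n.
\end{equation}
The noise variables $Z_i$ are independent standard Gaussian. Sender $j$
holds a message $M_j$, uniform on a set of size $\lceil e^{nR_j}\rceil$,
and $M_1,\ldots,M_N,Z^n$ are independent. In a \emph{feedback code},
$X_{ji}$ is a function of $(M_j,Y^{i-1})$ and the receiver estimates all
the messages from $Y^n$. Let $\pen$ be the probability that some estimate
is wrong.

The rates $(R_1,\ldots,R_N)$, and their sum $R$, are \emph{achievable}
with powers $P_1,\ldots,P_N>0$ if some sequence of codes has $\pen\to0$
and
\begin{equation}\label{power}
\frac1n\sum_{i=1}^n\E(X_{ji}^2)\le P_j\quad\text{for every } j.
\end{equation}
When all $P_j$ equal $P$, the supremum of the achievable sum-rates is the
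\emph{sum-capacity} $C(N,P)$.

\begin{defn}[\cite{AWKJ}]\label{linear}
A feedback code is a \emph{linear-feedback code} if
\[
X_{ji}=L_{ji}(\Theta_j,Y^{i-1}),
\]
where each $L_{ji}$ is linear and the \emph{message point}
$\Theta_j\in\mathbb{R}^k$, $1\le k\le n$, is an arbitrary function
of~$M_j$.
\end{defn}

Allowing only these codes defines the \emph{linear-feedback sum-capacity}
$\CL(N,P)$. Our goal is the following theorem.

\begin{thm}[\cite{AWKJ}]\label{main}
For every $N\ge2$ and $P>0$, the equation
\begin{equation}\label{phi}
(1+NP\phi)^{N-1}=\bigl(1+P\phi(N-\phi)\bigr)^N
\end{equation}
has exactly one solution $\phi(N,P)$ in $[1,N]$, and
\begin{equation}\label{cl}
\CL(N,P)=\half\log\bigl(1+NP\phi(N,P)\bigr).
\end{equation}
\end{thm}

It is easier to express the power in terms of the rate. For $r>0$, let
\begin{equation}\label{pdef}
p(r):=\frac{4\sinh^2 r}{N^2(1-e^{-2r/N})}
=\frac{e^{2r}-1}{N^2}\sum_{l=0}^{N-1}e^{-2rl/N},
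\end{equation}
where the two forms agree by summing the geometric series.
Appendix~\ref{appphi} checks that $p$ increases strictly and continuously
from $0$ to $\infty$, that $\phi(N,P)$ is well defined, and that the
right-hand side of~\eqref{cl} is the number $r^*$ given by
\begin{equation}\label{rstar}
p(r^*)=P.
\end{equation}
We show that $\CL(N,P)\le r^*$ in Section~\ref{converse}, which produces
the first form of $p$, and that $\CL(N,P)\ge r^*$ in
Section~\ref{achievable}, which produces the second.

\section{Proof of the Converse}\label{converse}
There are three steps. We make the message points Gaussian
(Lemma~\ref{step1}), bound the correlation between the inputs and the
innovations from below (Lemma~\ref{step2}), and bound each sender's share
of it from above (Lemma~\ref{step3}).

By a \emph{system} we mean the channel~\eqref{channel} driven by inputs
that satisfy~\eqref{power}, where $X_{ji}$ is a function of
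$(V_j,Y^{i-1})$ and the random vectors $V_1,\ldots,V_N,Z^n$ are
independent. A code is a system with $V_j=M_j$. For any system, let
\[
r:=\frac1n I(V^N;Y^n),\qquad r_j:=\frac1n I(V_j;Y^n).
\]
Because $h(Y_i|V^N,Y^{i-1})=h(Z_i)$, we have
\begin{equation}\label{rent}
nr=h(Y^n)-h(Z^n).
\end{equation}
Independence gives $I(V_j;Y^n)\le I(V_j;Y^n|V^{j-1})$, so by the chain
rule
\begin{equation}\label{balance}
\sum_j r_j\le r.
\end{equation}
This is the inequality that underlies dependence balance~\cite{HW,KG}. The
first step below is also known; it is the opening step of~\cite{AWKJ}
(cf.\@ Cover and Pombra~\cite{CP}).

\begin{lem}\label{step1}
For every linear-feedback code of sum-rate $R$, there is a system with the
same powers in which $Y^n$ is Gaussian and $r\ge(1-\pen)R-1/n$.
\end{lem}

\begin{IEEEproof}
The code itself satisfies this bound on $r$, by Fano's inequality. Keep
the maps $L_{ji}$ and replace $\Theta_1,\ldots,\Theta_N$ by independent
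Gaussian vectors $V_1,\ldots,V_N$ with the same means and covariances.
Every input and output is a fixed linear function of the message points
and the noise. Hence all first and second moments are unchanged, and $Y^n$
becomes Gaussian. This cannot decrease $h(Y^n)$, and so by~\eqref{rent} it
cannot decrease~$r$.
\end{IEEEproof}

\medskip

When $Y^n$ is Gaussian, $\sigma_i^2:=\var(Y_i|Y^{i-1})$ is a constant, and
$\sigma_i\ge1$ because $Z_i$ is independent of the current inputs and the
past outputs. The normalized innovation
\[
G_i:=\frac{Y_i-\E(Y_i|Y^{i-1})}{\sigma_i}
\]
is standard Gaussian and independent of $Y^{i-1}$. The quantities to be
bounded are
\begin{equation}\label{kappa}
\kappa_j:=\frac1n\sum_{i=1}^n\E(X_{ji}G_i).
\end{equation}

\begin{lem}\label{step2}
In a system with Gaussian $Y^n$,
\begin{equation}\label{lower}
\sum_j\kappa_j\ge2\sinh r.
\end{equation}
\end{lem}

\begin{IEEEproof}
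We have $\E(Y_iG_i)=\sigma_i$. Also $\E(Z_iG_i)=1/\sigma_i$, since
$\sigma_iG_i$ is $Z_i$ plus a term independent of $Z_i$. Subtracting,
\[
\sum_j\E(X_{ji}G_i)=\sigma_i-\frac1{\sigma_i}=2\sinh(\log\sigma_i).
\]
The numbers $\log\sigma_i$ are nonnegative, and their average is $r$
by~\eqref{rent}. The lemma follows because $\sinh$ is convex on
$[0,\infty)$.
\end{IEEEproof}

\medskip

The third step is the converse argument for Gaussian rate--distortion with
access to past source symbols (cf.\@ Weissman and Merhav~\cite{WM}). Here
the innovations play the role of the source, and a multiple of one
sender's input plays the role of the reconstruction.

\begin{lem}\label{step3}
In any system, suppose that each $G_i$ is a function of $Y^i$ that is
standard Gaussian and independent of $Y^{i-1}$. Then the
numbers~\eqref{kappa} satisfy
\begin{equation}\label{upper}
\kappa_j^2\le P_j(1-e^{-2r_j}).
\end{equation}
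\end{lem}

\begin{IEEEproof}
Let $t=\kappa_j/P_j$. Since $X_{ji}$ is determined by $(V_j,Y^{i-1})$,
\begin{align*}
I(V_j;Y_i|Y^{i-1})
&\ge I(V_j;G_i|Y^{i-1})\\
&=h(G_i)-h(G_i-tX_{ji}\,|\,V_j,Y^{i-1})\\
&\ge-\half\log\E\bigl((G_i-tX_{ji})^2\bigr),
\end{align*}
where the last step drops the conditioning and applies the maximum entropy
bound. Averaging over $i$ and using the concavity of the logarithm, we get
\begin{align*}
e^{-2r_j}&\le\frac1n\sum_{i=1}^n\E\bigl((G_i-tX_{ji})^2\bigr)\\
&\le1-2t\kappa_j+t^2P_j=1-\kappa_j^2/P_j,
\end{align*}
which is~\eqref{upper}.
\end{IEEEproof}

\medskip

Now let all $P_j$ equal $P$, and consider the system of Lemma~\ref{step1}.
Then
\begin{align}
4\sinh^2r&\le N\sum_j\kappa_j^2\nn\\
&\le NP\sum_j(1-e^{-2r_j})\nn\\
&\le N^2P(1-e^{-2r/N}).\label{chain}
\end{align}
The first line follows from~\eqref{lower} and the Cauchy--Schwarz
inequality, the second from~\eqref{upper}, and the third from the
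convexity of the exponential and~\eqref{balance}. Thus $r=0$ or
$p(r)\le P$, and in both cases $r\le r^*$. Therefore
$(1-\pen)R-1/n\le r^*$, and letting $n\to\infty$ gives $\CL(N,P)\le r^*$.

\begin{remark}
In~\cite{AWKJ}, dependence balance is a constraint on a difference of two
concave functions of a covariance matrix, and is therefore hard to average
over time. The variables $\kappa_j$ separate it into two parts, and each
part is averaged by Jensen's inequality before the parts are combined.
\end{remark}

\section{Achievability via Kramer's Code}\label{achievable}
This section proves the matching statement about codes.

\begin{thm}\label{ach}
If $0<R<r$, then linear-feedback codes achieve the rates
$R_1=\cdots=R_N=R/N$ with powers $P_1=\cdots=P_N=p(r)$.
\end{thm}

Taking $r=r^*$ gives $\CL(N,P)\ge r^*$, which is the remaining half of
Theorem~\ref{main}.

\subsection{Kramer's Code with a Constant Gain}
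We use the code of~\cite{Kramer} in the form given in~\cite{AWKJ}, except
that the time-varying estimation gain is replaced by a constant, as is
common in control-theoretic feedback schemes (cf.\@ Elia~\cite{Elia}). Its
parameters are
\[
b:=e^r,\quad c:=1-b^{-2},\quad a_j:=e^{(r+2\pi\sqrt{-1}\,j)/N}.
\]
The $a_j$ are the $N$th roots of $b$, so
\begin{equation}\label{roots}
a_j^N=b,\qquad \sum_j a_j^l=0\quad(1\le l\le N-1).
\end{equation}
Group the real channel uses into $\nu:=\lfloor n/2\rfloor$ complex uses,
sending zero in the last real use if $n$ is odd. In this section the
symbols $X_{ji},Y_i,Z_i$ are complex, $i$ starts at $0$, and
$\E|Z_i|^2=2$.

\emph{Nonfeedback mappings}: Each sender has $K:=\lceil e^{nR/N}\rceil$
messages. Let $q:=\lceil\sqrt K\,\rceil$. Choose $K$ points of a
$q\times q$ square grid in $\mathbb{C}$ with spacing
$\Delta:=\sqrt{c/N}/q$, and translate them so that their mean is zero.
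Every sender labels these same points by its messages. The message points
$\Theta_j$ are then independent and identically distributed, with mean
zero and $|\Theta_j|^2\le2c/N$.

\emph{Linear-feedback mappings}: The inputs are
\[
X_{j0}=\Theta_j,\qquad X_{j,i+1}=a_j\Bigl(X_{ji}-\frac cN Y_i\Bigr).
\]
Over the reals this is a linear-feedback code with $k=2$. Only the times
$i<\nu$ are used, but for the analysis we let the recursion and the
channel run forever. Iterating $l$ times gives
\begin{equation}\label{unroll}
X_{j,i+l}=a_j^lX_{ji}-\frac cN\sum_{t=0}^{l-1}a_j^{l-t}Y_{i+t}.
\end{equation}

\emph{Decoding}: The receiver chooses the message point nearest to
$\hat\Theta_j:=\frac cN\sum_{t=0}^{\nu-1}a_j^{-t}Y_t$. By~\eqref{unroll},
\begin{equation}\label{esterr}
\Theta_j-\hat\Theta_j=a_j^{-\nu}X_{j\nu}.
\end{equation}

\subsection{Analysis of the Power and the Probability of Error}
Both are controlled by one estimate. The Fourier transform in its proof
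goes back to~\cite{Kramer}, where it diagonalizes the input covariance
matrices.

\begin{lem}\label{powerlem}
$\E|X_{ji}|^2\le2p(r)$ for all $j$ and all $i\ge0$.
\end{lem}

\begin{IEEEproof}
Let $S_i:=\sum_jX_{ji}$. Summing~\eqref{unroll} over $j$ and
using~\eqref{roots}, we find
\begin{align}
S_{i+l}&=\sum_ja_j^lX_{ji},\qquad 0\le l\le N-1,\label{dft}\\
S_{i+N}&=b(S_i-cY_i)=b^{-1}S_i-(b-b^{-1})Z_i.\label{sk}
\end{align}
Equation~\eqref{sk} is a Schalkwijk--Kailath recursion on each residue
class of times modulo $N$.

By~\eqref{dft}, the initial values are $S_l=\sum_ja_j^l\Theta_j$ for
$0\le l\le N-1$. They are orthogonal, because the $\Theta_j$ are
orthogonal with equal variances and $\sum_ja_j^l\bar a_j^{\,l'}=0$ for
distinct $l,l'$ in this range. They also satisfy
$\E|S_l|^2\le Nb^2(2c/N)=2(b^2-1)$. The recursion~\eqref{sk} preserves
this bound, since $Z_i$ is independent of $S_i$ and
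\[
b^{-2}\cdot2(b^2-1)+2(b-b^{-1})^2=2(b^2-1).
\]
Different residue classes have orthogonal initial values and are driven by
disjoint sets of noise variables, all independent of the message points.
Hence $S_i,\ldots,S_{i+N-1}$ are orthogonal for every $i$. Inverting the
Fourier transform~\eqref{dft} gives
$X_{ji}=\frac1N\sum_{l=0}^{N-1}a_j^{-l}S_{i+l}$, and therefore
\[
\E|X_{ji}|^2\le\frac{2(b^2-1)}{N^2}\sum_{l=0}^{N-1}e^{-2rl/N}.
\]
By~\eqref{pdef}, the right-hand side is $2p(r)$.
\end{IEEEproof}

\medskip

By the lemma, the expected energy of each sender is at most
$2\nu p(r)\le np(r)$, so the power constraints hold. An error requires
$|\Theta_j-\hat\Theta_j|\ge\Delta/2$ for some $j$. Thus~\eqref{esterr},
the lemma, and Chebyshev's inequality give
\[
\pen\le\frac{8Np(r)\,e^{-2\nu r/N}}{\Delta^2}
=O\bigl(e^{-n(r-R)/N}\bigr),
\]
which tends to zero. This proves Theorem~\ref{ach}, and with it
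Theorem~\ref{main}.

\section{Discussion}\label{discussion}
The converse used linearity only to obtain~\eqref{lower}, and used the
equality of the powers only in~\eqref{chain}. We now drop these two
assumptions in turn.

\subsection{Sum-Capacity}
For an arbitrary code the message points cannot be made Gaussian, but the
innovations can. Let $\Phi$ be the standard Gaussian distribution
function, and let $F_i(\cdot|y^{i-1})$ be the conditional distribution
function of $Y_i$ given $Y^{i-1}=y^{i-1}$. Following
Rosenblatt~\cite{Rosenblatt}, put
\begin{equation}\label{quantile}
G_i:=\Phi^{-1}\bigl(F_i(Y_i|Y^{i-1})\bigr).
\end{equation}
Since $F_i(\cdot|y^{i-1})$ is continuous, $G_i$ is standard Gaussian given
any value of $Y^{i-1}$. So Lemma~\ref{step3} applies to it. The
counterpart of Lemma~\ref{step2} is proved in Appendix~\ref{appquantile}.

\begin{lem}\label{general}
For every feedback code satisfying~\eqref{power}, with $V_j=M_j$ and $G_i$
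as in~\eqref{quantile}, we have $\sum_j\kappa_j\ge2\sinh r$.
\end{lem}

Hence~\eqref{chain} holds for the code itself when the powers are equal,
and Fano's inequality gives $(1-\pen)R-1/n\le r\le r^*$. Together with
Theorem~\ref{main}, this recovers the theorem of Sula, Gastpar, and
Kramer.

\begin{cor}[\cite{SGK}]
$C(N,P)=\CL(N,P)$ for every $N\ge2$ and $P>0$.
\end{cor}

\subsection{General Power Constraints}
Along any sequence of codes with $\pen\to0$, we have $\liminf r\ge R$ and
$r_j\le H(M_j)/n\to R_j$. Lemmas~\ref{step3} and~\ref{general} therefore
give an explicit outer bound on the capacity region.

\begin{cor}
If $(R_1,\ldots,R_N)$ is achievable by feedback codes with powers
$P_1,\ldots,P_N$, then
\[
2\sinh\Bigl(\sum_jR_j\Bigr)\le\sum_j\sqrt{P_j(1-e^{-2R_j})}.
\]
\end{cor}

By Theorem~\ref{ach}, this bound is tight for equal powers and equal
rates. We do not claim that it is tight in other cases.

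\appendices

\section{Properties of $p(r)$ and $\phi(N,P)$}\label{appphi}
The second form in~\eqref{pdef} can be written as
\[
N^2p(r)=(1-e^{-2r})\sum_{l=1}^Ne^{2rl/N}.
\]
Both factors are positive, continuous, and strictly increasing for $r>0$,
and their product runs from $0$ to $\infty$. Hence~\eqref{rstar} has a
unique solution $r^*$.

Given $\phi\in[1,N]$, define $r>0$ by $e^{2r}=1+NP\phi$. Then
$1+P\phi(N-\phi)$ is positive and equals $e^{2r}-P\phi^2$. Taking $N$th
roots shows that~\eqref{phi} is equivalent to
\[
P\phi^2=e^{2r}(1-e^{-2r/N}).
\]
Since $P\phi^2=(e^{2r}-1)^2/(N^2P)$, this says exactly that $p(r)=P$. The
only candidate for a solution in $[1,N]$ is thus
\[
\phi=\frac{e^{2r^*}-1}{NP}=\frac{N}{\sum_{l=0}^{N-1}e^{-2r^*l/N}}.
\]
The last denominator lies in $[1,N]$, so this $\phi$ lies in $[1,N]$ and
is a solution. It satisfies $\half\log(1+NP\phi)=r^*$.

\section{Proof of Lemma~\ref{general}}\label{appquantile}
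We repeat the proof of Lemma~\ref{step2}, with the derivative of the
map~\eqref{quantile} in place of $1/\sigma_i$. Relating entropy and
correlation through the derivative of a monotone transport map is
Talagrand's technique~\cite{Talagrand}; see Rioul~\cite{Rioul} and Bai,
Wu, and \"Ozg\"ur~\cite{BWO} for uses of such maps in information theory.
The bound~\eqref{lip} below is a form of an estimate of Bakry and
Ledoux~\cite{BL}, and we include its proof.

Fix $i$, condition on $Y^{i-1}=y^{i-1}$, and omit the index $i$. Then
$Y=S+Z$, where $S=\sum_jX_j$ takes finitely many values and is independent
of $Z$. Let $g=\Phi'$. The distribution function and the density of $Y$
are
\[
F(y)=\E\Phi(y-S),\qquad f(y)=\E g(y-S).
\]
We have $G=T(Y)$, where $T:=\Phi^{-1}\circ F$ is a smooth increasing
bijection of $\mathbb{R}$ with
\begin{equation}\label{jacobian}
f(y)=g(T(y))\,T'(y).
\end{equation}

The function $\psi:=g\circ\Phi^{-1}$ is concave on $(0,1)$, since
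$\psi'=-\Phi^{-1}$ is decreasing. By Jensen's inequality,
\[
f(y)=\E\psi\bigl(\Phi(y-S)\bigr)\le\psi(F(y))=g(T(y)).
\]
Comparing with~\eqref{jacobian}, we obtain
\begin{equation}\label{lip}
0<T'\le1.
\end{equation}
Thus $U:=-\log T'(Y)$ is nonnegative, and by~\eqref{jacobian}
\[
\E U=\E\log g(G)-\E\log f(Y)=h(Y)-h(Z).
\]

If $W$ is standard Gaussian and $u$ is smooth, increasing, and of at most
linear growth, then integration by parts gives Stein's identity
$\E(Wu(W))=\E u'(W)$. Both $T$ and $T^{-1}$ have these properties, because
$|S|\le B$ implies $\Phi(y-B)\le F(y)\le\Phi(y+B)$ and hence
$|T(y)-y|\le B$. Applying the identity first with $W=G$, and then with
$W=Z$ for each value of $S$, we get
\begin{align*}
\E(YG)&=\E\bigl(G\,T^{-1}(G)\bigr)=\E\bigl(1/T'(Y)\bigr)=\E e^{U},\\
\E(ZG)&=\E\bigl(Z\,T(S+Z)\bigr)=\E T'(Y)=\E e^{-U}.
\end{align*}
Subtracting, and using the convexity of $\sinh$ on $[0,\infty)$,
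\[
\E(SG)=2\E\sinh U\ge2\sinh\bigl(h(Y)-h(Z)\bigr).
\]

Finally, average over $y^{i-1}$ and over $i$. The left-hand side averages
to $\sum_j\kappa_j$. The argument of $\sinh$ on the right is nonnegative
and averages to $r$ by~\eqref{rent}. One more application of Jensen's
inequality proves the lemma.

\end{document}
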